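\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cD}{\check{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\codim}{codim}

\title{On the Algebraicity of Measure-Preserving Maps\\ between Period Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S, S_1,\dots,S_m$ be smooth complex algebraic varieties carrying polarized integral variations of Hodge structure with immersive period maps, and let $\omega,\omega_1,\dots,\omega_m$ be their Hodge metrics. We ask which germs of holomorphic maps $f_i$ from $S$ to $S_i$ can satisfy $\omega^p=\sum_i\lambda_i f_i^*\omega_i^p$ with $\lambda_i>0$. For Shimura varieties this is a problem of Clozel--Ullmo and Mok. We prove, for every $p$ and with no restriction on dimensions or monodromy, that each $f_i$ contributing to the sum is a branch of an algebraic correspondence of Hecke type, unless the Zariski closure of its image is swept out by Hermitian symmetric subvarieties. We also show that local holomorphic isometries between Weil--Petersson metrics on Calabi--Yau moduli spaces of the same dimension are algebraic in the absence of locally symmetric factors.
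\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a smooth irreducible quasi-projective complex variety of dimension $n$, equipped with a polarized integral variation of Hodge structure. If the period map is an immersion, the curvature of the Hodge bundles defines a K\"ahler form $\omega$ on $S$, the \emph{Hodge metric}. On a Shimura variety this metric is locally symmetric, and for a family of curves it is the Siegel metric. A correspondence on $S$ with local branches $f_1,\dots,f_m$ preserves the measure $\omega^n$ when $m\omega^n=\sum_i f_i^*\omega^n$. More generally, given further varieties $(S_i,\omega_i)$ of this kind and a ball $B\subset S$, one can ask: which holomorphic maps $f_i:B\to S_i$ satisfy
\begin{equation}\label{CU}
\omega^p=\sum_{i=1}^m\lambda_i\,f_i^*\omega_i^p,\qquad \lambda_i>0\;?
\end{equation}

For Shimura varieties the question originates with Clozel and Ullmo \cite{CU}, who were led to it by the problem of recognizing Hecke correspondences. There it is a question about bounded symmetric domains. For $p=1$, Mok \cite{Mok12} proved that the solutions are algebraic maps of domains, and found some which are not totally geodesic. For $p=n\geq 2$, and self-maps of an irreducible domain, Mok and Ng \cite{MN} proved that the non-degenerate solutions are automorphisms. Intermediate values of $p$ were proposed in \cite{Mok11} and are treated in \cite{Yuan17,CY,Yuan26}.

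Most moduli spaces are not Shimura varieties. Their Hodge metrics are induced on transcendental subvarieties of period domains, and in general these domains are neither bounded nor Stein. As far as we know, equation (\ref{CU}) has not been solved on any such space. We will treat it for all of them at once, and find that the conclusion is stronger than in the symmetric case: the local equation forces the maps to be algebraic on the moduli spaces themselves.

To state the result, write $G_S$ for the identity component of the Zariski closure of the monodromy group, and $\fg_S$ for its Lie algebra. Local lifts of the period map take values in an orbit $D_S$ of $G_S(\R)^+$, which is open in a flag variety $\cD_S$. If $Y$ is singular, $G_Y$ and $D_Y$ refer to its smooth locus.

\begin{defn}
A real $(p,p)$-form on $D_S$, with $p\geq1$, is \emph{invariant} if it is preserved by $G_S(\R)^+$. It is \emph{positive} if it is invariant and restricts to a positive volume form on every horizontal complex $p$-plane. We use the same symbol for such a form and for its pullback under a local period map.
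\end{defn}

\noindent For instance, $\lambda\omega^p$ is positive when $\lambda>0$.

\begin{defn}
Following \cite{Urb}, we call an irreducible subvariety $Y\subset S$ \emph{Hermitian symmetric} if the image of its lifted period map contains an open subset of $D_Y$. We say that $Y$ is \emph{swept out by Hermitian symmetric subvarieties} if those of positive dimension contained in $Y$ cover a dense Zariski open subset of $Y$.
\end{defn}

\begin{defn}
Let $f:B\to S'$ be a holomorphic map from a ball in $S$ to a second variety with a variation, and let $W\subset S\times S'$ be the Zariski closure of its graph. We call $f$ \emph{algebraic} if $\dim W=\dim S$. We call $f$, or $W$, \emph{modular} if in addition $G_W\to G_S$ is an isogeny.
\end{defn}

\noindent A modular map is induced by a morphism $\cD_S\to\cD_{S'}$ which is equivariant for a homomorphism $\fg_S\to\fg_{S'}$ defined over $\Q$. Branches of Hecke correspondences are the basic examples. Our main result is the following.

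\begin{thm}\label{main}
Let $S,S_1,\dots,S_m$ be smooth irreducible quasi-projective varieties with polarized integral variations of Hodge structure, and suppose that the period maps of the $S_i$ are immersions. Let $\alpha$ be an invariant $(p,p)$-form on $D_S$, and let $\alpha_i$ be a positive $(p,p)$-form on $D_{S_i}$. Suppose that holomorphic maps $f_i:B\to S_i$ on a ball $B\subset S$ satisfy
\begin{equation}\label{eq}
\alpha=\sum_{i=1}^m f_i^*\alpha_i ,
\end{equation}
with no term on the right identically zero. Then for each $i$:
\begin{itemize}
\item[(i)] the period point of $f_i(s)$ in $\cD_{S_i}$ is an algebraic function of the period point of $s$ in $\cD_S$;
\item[(ii)] if $W_i$ is the Zariski closure of the graph of $f_i$, the components of a general fibre of $W_i\to S$ are Hermitian symmetric subvarieties of $S_i$;
\item[(iii)] if $f_i$ is algebraic then it is modular, and otherwise the Zariski closure of $f_i(B)$ is swept out by Hermitian symmetric subvarieties.
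\end{itemize}
\end{thm}

The second alternative in (iii) does occur: composing a local Torelli map with a very general element of $\mathrm{Sp}_{2g}(\R)$ gives an isometric germ from $\mathcal M_g$ to $\mathcal A_g$ which is not modular. On the other hand, $S$ is not swept out by Hermitian symmetric subvarieties when its period map is an immersion, $\fg_S$ is $\Q$-simple and $\dim S<\dim D_S$ (Lemma \ref{simple}). This covers curves of genus at least four, quintic threefolds, and the mirror quintic family.

\begin{cor}\label{finite}
Suppose that the period map of $S$ is an immersion and that $S$ is not swept out by Hermitian symmetric subvarieties. There are finitely many modular correspondences in $S\times S$ such that every local biholomorphism $f_i:B\to S$ occurring in an identity (\ref{eq}) is a branch of one of them. They are defined over $\Qbar$ if $S$ and its filtered flat bundle are.
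\end{cor}

\begin{cor}\label{teich}
Let $\omega$ be the Siegel form on the Teichm\"uller space of genus $g\geq4$, and let $1\leq p\leq 3g-3$. If local biholomorphisms $f_1,\dots,f_m$ satisfy $\omega^p=\sum_i\lambda_if_i^*\omega^p$ with $\lambda_i>0$, then each $f_i$ is the restriction of a mapping class.
\end{cor}

For Shimura varieties, part (i) of the theorem gives the next statement. It is Mok's extension theorem when $p=1$. The earlier results quoted above obtain total geodesy under further hypotheses, but we have not found algebraicity in the literature in this generality, in particular for $p=\dim\Omega\geq2$ and arbitrary targets of larger dimension.

\begin{cor}\label{bsd}
Let $\Omega,\Omega_1,\dots,\Omega_m$ be arbitrary bounded symmetric domains with their Bergman forms. Germs of holomorphic maps $f_i:\Omega\to\Omega_i$ of rank at least $p$ which satisfy (\ref{CU}) are given by algebraic functions.
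\end{cor}

The Weil--Petersson metric of a Calabi--Yau family is the curvature of the first Hodge bundle alone, so it need not be positive in our sense. For metrics of this kind we treat only the case $p=m=1$ in equal dimensions. Call a K\"ahler form on $S$ a \emph{Chern metric} if it is a combination, with non-negative real coefficients, of the curvature forms of the line bundles $\det F^j$.

\begin{thm}\label{WP}
Let $\omega$ and $\omega'$ be Chern metrics on $S$ and $S'$, for instance Weil--Petersson metrics of Calabi--Yau families. Let $f:B\to S'$ be a local biholomorphism with $f^*\omega'=\omega$. Then either $f$ is algebraic, or near a general point $(S',\omega')$ is a K\"ahler product in which one factor is an open subset of a bounded symmetric domain of positive dimension, with an invariant metric.
\end{thm}

\subsection{Zariski Closures of Jets}

In the symmetric case one compares the growth of the two sides of (\ref{CU}) at the boundary of the domain, as in \cite{MN}. This requires first continuing the germs $f_i$ to the boundary. We will not continue them at all. Instead we form the Zariski closure $Z$ of the period points of $(s,f_1(s),\dots,f_m(s))$, together with the Zariski closure of their $1$-jets. Since invariant forms are rational, the identity (\ref{eq}) persists on the latter. It supplies many horizontal discs in $Z$, and a curvature estimate shows that such a disc cannot leave any of the domains $D_{S_i}$ while it remains in $D_S$. Using higher derivatives, we deduce that the part of the boundary at which $Z$ leaves the $D_{S_i}$ over $D_S$ is not Zariski dense in $Z$.

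\subsection{From Boundaries to Algebraicity}

Although a period domain need not be bounded, through each of its points there passes an algebraic slice, of dimension equal to the rank of the horizontal distribution, in which it cuts out a bounded domain around that point. A subvariety with so little boundary cannot contain a curve of the slice through a general point, and this bounds the codimension of $Z$ from below. The Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT} bounds it from above. The two bounds are compatible only in the situation described by Theorem \ref{main}.

\section{Period Domains}

A \emph{variation} will always be polarized and integral. We allow direct sums of variations of different weights, since tensoring the summands with constant Hodge structures equalizes the weights without changing $G_S$ or $D_S$. A product of varieties carries the direct sum of the variations on its factors.

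\subsection{Horizontal Geometry}

Fix a variation with fibre $V$, and drop the subscript $S$. The group $G$ is semisimple, and is normal in the Mumford--Tate group of a very general fibre; see \cite{Andre} and \cite[III.A]{GGK}. The orbit $D$ is closed in the full period domain, on which $G(\R)^+$ acts properly. A point $y\in D$ defines a grading $\fg_\C=\bigoplus_k\fg^k$ with $\overline{\fg^k}=\fg^{-k}$. It is the eigenspace decomposition of an element $E\in\fg^0$ with $iE$ real, and the stabilizer of $y$ in $G(\C)$ has Lie algebra $F^0\fg=\bigoplus_{k\geq0}\fg^k$. We give $\fg_\C\subset\mathrm{End}(V_\C)$ and its exterior powers their Hodge norms. By homogeneity $\|E\|$ is independent of $y$.

The horizontal distribution $\mathcal H=F^{-1}\fg/F^0\fg$ is a $G(\C)$-invariant algebraic subbundle of $T\cD$. Two of its vectors \emph{commute} if their bracket in $F^{-2}\fg/F^{-1}\fg$ is zero. We will use three standard facts.

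\begin{itemize}
\item[(D1)] Local period maps are horizontal, and the tangent vectors of a horizontal holomorphic map at any one point commute. The image of a local period map is Zariski dense in $\cD$, because by analytic continuation its Zariski closure is stable under monodromy.
\item[(D2)] Horizontal holomorphic maps from the unit disc $\Delta$ to $D$ are uniformly Lipschitz for the Poincar\'e metric and an invariant, hence complete, Hermitian metric on $D$ \cite[\S9]{GS}.
\item[(D3)] A horizontal holomorphic map $\Delta\setminus\{0\}\to D$ extends to a holomorphic map $\Delta\to D$ \cite[\S9]{Gri}.
\end{itemize}

The polarization gives a constant, generally indefinite, Hermitian form $h$ on $V_\C$, and on all tensor constructions. Let $\xi_j$ be a local algebraic generator of the line $\det F^j$ on $\cD$, and put $\xi=\bigotimes_j\xi_j$. The curvature form of $\det F^j$ and the Hodge form are
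\[ c_j=-i\partial\bar\partial\log|h(\xi_j,\xi_j)|,\qquad \omega=\sum_jc_j=-i\partial\bar\partial\log|h(\xi,\xi)| . \]
We identify real $(1,1)$-forms with Hermitian forms. Let $X=\sum_{k\geq1}X_{-k}$ be a tangent vector at $y$, with $X_{-k}\in\fg^{-k}$. Expanding $h(e^{tX}\xi_j,e^{tX}\xi_j)$ to second order gives
\begin{equation}\label{sign}
c_j(X,X)=\sum_{k\geq1}(-1)^{k-1}\|X_{-k}\|_j^2 ,
\end{equation}
where $\|\cdot\|_j$ is the Hilbert--Schmidt norm of the induced map $F^j\to V_\C/F^j$. In particular $\omega(X,X)=\|X\|^2$ for horizontal $X$.

\begin{lem}\label{hzero}
The function $h(\xi,\xi)$ vanishes on the boundary of $D$ in $\cD$, and nowhere on $D$.
\end{lem}

\begin{proof}
It is non-zero exactly where $h$ is non-degenerate on every $F^j$, which is so on $D$. At a point of the closure of $D$ with this property, $V_\C$ is the direct sum of the spaces $F^j\cap(F^{j+1})^\perp$, and by continuity $h$ is definite of the required sign on each. The point then belongs to the full period domain, in which $D$ is closed.
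\end{proof}

\subsection{Invariant Forms}

\begin{notn}
We write $Y^c$ for the complex conjugate of a variety $Y$, and $\bar y\in Y^c$ for the point corresponding to $y\in Y$. We write $T^pY$ for the space of $p$-tuples $X=(X_1,\dots,X_p)$ of tangent vectors at a common point. For a real $(p,p)$-form $\alpha$, let $\alpha[X]$ be its value on $X_1,\dots,X_p,\bar X_1,\dots,\bar X_p$, multiplied by the constant for which $\omega^p[X]=\|X_1\wedge\cdots\wedge X_p\|^2$ on horizontal tuples.
\end{notn}

\begin{lem}\label{rational}
If $\alpha$ is invariant, there is a rational function $A$ on $T^p\cD\times(T^p\cD)^c$ which is regular at $(X,\bar X)$ and takes the value $\alpha[X]$ there, for every $X\in T^pD$.
\end{lem}

\begin{proof}
Let $G(\C)$ act on $\cD\times\cD^c$ by $g\cdot(y,\bar y')=(gy,\overline{\bar gy'})$. For $y\in D$ the stabilizer $L$ of $(y,\bar y)$ is the intersection of two opposite parabolic subgroups, so it is connected with Lie algebra $\fg^0$. The orbit of $(y,\bar y)$ is therefore Zariski open, and it contains $(y',\bar y')$ for every $y'\in D$. Since $\fg^0$ is the complexification of the isotropy algebra of $y$ in $\fg_\R$, the tensor $\alpha_y$ is fixed by $L$. It thus extends to an invariant algebraic tensor on the orbit, and this extension agrees with $\alpha$ along the diagonal copy of $D$.
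\end{proof}

\subsection{Zariski Closures of Graphs}

We need the following case of the Ax--Schanuel theorem.

\begin{thm}[Bakker--Tsimerman]\label{AS}
Let $Y$ be a smooth irreducible variety with a variation. Let $M\subset Y$ be a connected, Zariski dense, locally closed complex submanifold on which a local period map $x$ is defined, and let $Z$ be the Zariski closure of $x(M)$. Then $\codim_{\cD_Y}Z\leq\dim Y-\dim M$.
\end{thm}

\noindent This is \cite[Theorem 1.1]{BT} for the subvariety $Y\times Z$ of $Y\times\cD_Y$. If the inequality failed, $Y\times Z$ would meet the graph of the period map in excess dimension, and $M$ would lie in a proper weak Mumford--Tate subvariety of $Y$, which is algebraic.

Now let $f:B\to S'$ be any holomorphic map from a ball in $S$, where the period map of $S'$ is an immersion. The following notation will be used for the rest of the paper.

\begin{notn}
Let $W\subset S\times S'$ be the Zariski closure of the graph of $f$, and put $e=\dim W-\dim S$. Replacing $B$ by a smaller ball changes no Zariski closure, so we assume that the graph lies in the smooth locus of $W$. Let $x:B\to D_W\subset D_S\times D_{S'}$ be the resulting period map, and $Z\subset\cD_W$ the Zariski closure of its image. As $W$ dominates $S$, the map $G_W\to G_S$ is surjective. Let $N$ be the identity component of its kernel, with Lie algebra $\fn$. The decomposition $\fg_W\simeq\fg_S\oplus\fn$ respects the gradings, and gives $\cD_W\simeq\cD_S\times\cD_N$, where $\cD_N$ is an orbit of $N(\C)$.
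\end{notn}

\begin{prop}\label{graph}
We have $\codim_{\cD_W}Z\leq e\leq\dim\fn^{-1}$. Suppose that the outer terms are equal, as happens in particular if $\dim Z=\dim\cD_S$. Then:
\begin{itemize}
\item[(i)] $\dim Z=\dim\cD_S$ and $e=\dim\cD_N$;
\item[(ii)] the components of a general fibre of $W\to S$ are Hermitian symmetric;
\item[(iii)] if $e=0$ then $f$ is modular, and if $e>0$ then the Zariski closure of $f(B)$ is swept out by Hermitian symmetric subvarieties.
\end{itemize}
\end{prop}

\begin{proof}
The first inequality is Theorem \ref{AS}. Let $C$ be a component of a general fibre of $W\to S$, so that $\dim C=e$. Near a general point of $C$ the period map is a horizontal immersion into a fibre of $\cD_W\to\cD_S$. Its derivative embeds the tangent space of $C$ in $\fn^{-1}$, which gives the second inequality. If $\dim Z=\dim\cD_S$, then $Z$ has codimension $\dim\cD_N\geq\dim\fn^{-1}$, so the outer terms are equal.

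Assume they are equal. Then $\fn^{-1}$ is a tangent space of $C$, and is abelian by (D1). Hence $F^{-1}\fn$ is the Lie algebra of a parabolic subgroup $Q\subset N_\C$, and every horizontal map to $\cD_N$ becomes constant in $N_\C/Q$. A local period map of $W$ is horizontal and has Zariski dense image, so $Q=N_\C$. Thus $\dim\cD_N=\dim\fn^{-1}=e$, which proves (i). A local period map of $C$ is now open onto its Zariski closure, which is $\cD_C$. This proves (ii).

If $e>0$, the components $C$ cover a dense constructible subset of the Zariski closure of $f(B)$. If $e=0$, then $\fn_\C=\fn^0$, so the polarization is definite on $\fn$. The monodromy group of $W$ preserves this form and a lattice in $\fn$, and so acts on $\fn$ through a finite group. Therefore $G_W$ acts trivially on the semisimple ideal $\fn$, and $\fn=0$.
\end{proof}

\section{Horizontal Discs}

In this section we prove two statements about the way horizontal discs in $\cD$ cross the boundary of $D$. The first says that crossing forces $p$-dimensional volumes to blow up. The second produces discs which must cross.

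\subsection{Discs with Bounded Volume Element}

\begin{defn}
A \emph{framed disc} in $\cD$ is a horizontal holomorphic map $\gamma:\Delta\to\cD$ together with commuting holomorphic sections $X_1,\dots,X_p$ of $\gamma^*\mathcal H$, such that $X_1=d\gamma/dt$ and $\sigma=X_1\wedge\cdots\wedge X_p$ vanishes nowhere.
\end{defn}

The next lemma is a one-variable form of the negativity of the Ricci curvature of horizontal submanifolds, for which see \cite{Lu}. Along a disc we take $\xi$ to be any holomorphic generator of $\bigotimes_j\det F^j$.

\begin{lem}\label{curv}
Put $\kappa=\|E\|^{-2}$. For a framed disc, the function $\log\|\sigma\|^2+\kappa\log|h(\xi,\xi)|$ is subharmonic on $\gamma^{-1}(D)$.
\end{lem}

\begin{proof}
Over $\gamma^{-1}(D)$ the constant bundle $\bigwedge^p\fg_\R$ is a polarized real variation of Hodge structure with Higgs field $\theta=\mathrm{ad}\,X_1$, and $\sigma$ is a holomorphic section of one of its graded pieces. Griffiths' curvature formula \cite[\S5]{Gri} gives
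\[ \partial_t\partial_{\bar t}\log\|\sigma\|^2\;\geq\;\frac{\|\theta^*\sigma\|^2-\|\theta\sigma\|^2}{\|\sigma\|^2}, \]
and $\theta\sigma=0$ because the $X_k$ commute.

At a given point, subtract multiples of $X_1$ from $X_2,\dots,X_p$ to make them orthogonal to $X_1$, and set $\tau=E\wedge X_2\wedge\cdots\wedge X_p$. Since $[X_1,E]=X_1$ we have $\theta\tau=\sigma$. Since $E$ is orthogonal to $\fg^{-1}$ we have $\|\tau\|=\|E\|\,\|\sigma\|/\|X_1\|$. Now $\|\sigma\|^2=\langle\tau,\theta^*\sigma\rangle\leq\|\tau\|\,\|\theta^*\sigma\|$, and so
\[ \partial_t\partial_{\bar t}\log\|\sigma\|^2\;\geq\;\kappa\|X_1\|^2=-\kappa\,\partial_t\partial_{\bar t}\log|h(\xi,\xi)| . \qedhere \]
\end{proof}

\begin{prop}\label{noexit}
For $1\leq i\leq m$, let $\gamma_i$ be a framed disc in $\cD_i=\cD_{S_i}$ with volume element $\sigma_i$. Let $\Delta^+$ be the set of $t\in\Delta$ such that $\gamma_i(t)\in D_i$ for all $i$. If $\Delta^+$ is non-empty and every $\|\sigma_i\|$ is bounded on $\Delta^+$, then $\Delta^+=\Delta$.
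\end{prop}

\begin{proof}
Let $h_i$ be the real analytic function $h(\xi,\xi)$ along $\gamma_i$, and $\kappa_i$ the constant of Lemma \ref{curv}. The function
\[ u=\sum_i\left(\log\|\sigma_i\|^2+\kappa_i\log|h_i|\right) \]
is finite and subharmonic on $\Delta^+$. By Lemma \ref{hzero}, some $h_i$ vanishes at each boundary point of $\Delta^+$ in $\Delta$, so $u$ tends to $-\infty$ there. As in the proof of Rad\'o's theorem, the extension of $u$ by $-\infty$ is subharmonic on $\Delta$. Hence $\Delta\setminus\Delta^+$ is polar, and in particular totally disconnected. It then equals the boundary of $\Delta^+$, so it is the zero set of $\prod_ih_i$. A real analytic set is locally connected, so this set is discrete. By (D3) it is empty.
\end{proof}

\subsection{Bounded Slices}

\begin{lem}\label{slice}
Let $y\in D$, and let $\epsilon:\fg^{-1}\to\cD$ be the algebraic map $X\mapsto\exp(X)y$. There is a bounded open neighbourhood $\mathcal B$ of $0$ in $\fg^{-1}$ such that $\epsilon(\mathcal B)\subset D$ and $\epsilon(\partial\mathcal B)\cap D=\emptyset$.
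\end{lem}

\begin{proof}
Let $\mathcal B$ be the set of $X$ such that $\epsilon(tX)\in D$ for all $|t|\leq1$. It is open and contains $0$. Each curve $t\mapsto\epsilon(tX)$ is horizontal, because $\mathcal H$ is $G(\C)$-invariant, and has derivative $X$ at the origin. So $\mathcal B$ is bounded by (D2).

Let $X$ be the limit of a sequence $X_k\in\mathcal B$. For fixed $|t|<1$, the points $\epsilon(tX_k)$ remain in a compact subset of $D$ by (D2), so $\epsilon(tX)\in D$. Suppose that $\epsilon(X)\in D$ as well. For real $a$, the element $\exp(iaE)$ of $G(\R)^+$ fixes $y$ and carries $\epsilon(X)$ to $\epsilon(e^{-ia}X)$. Therefore $\epsilon(tX)\in D$ also for $|t|=1$, and $X\in\mathcal B$.
\end{proof}

\section{Boundaries of Zariski Closures}

We now place ourselves in the setting of Theorem \ref{main}. Write $D_0=D_S$ and $D_i=D_{S_i}$. We apply the notation of \S2.3 to $f=(f_1,\dots,f_m)$ and $S'=\prod_iS_i$. Thus $Z$ is the Zariski closure of the image of a horizontal map
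\[ x=(x_0,\dots,x_m):B\to D_0\times\cdots\times D_m . \]
Let $Z_0$ be the part of $Z$ lying over $D_0$, let $Z^+=Z\cap\prod_{i\geq0}D_i$, and let $\partial Z^+$ be the boundary of the open set $Z^+$ \emph{inside $Z_0$}. Our goal is to show that $\partial Z^+$ is not Zariski dense in $Z$.

\subsection{Flows Preserving the Boundary}

Let $\widehat Z$ be the Zariski closure of the image of $dx:T^pB\to T^p(\prod_{i\geq0}\cD_i)$. It is irreducible and dominates $Z$. For $X\in\widehat Z$, denote by $X^{(i)}\in T^p\cD_i$ its $i$-th component. The vectors making up $X$ are horizontal, they commute, and they are tangent to $Z$, since these are closed algebraic conditions which hold on the image of $dx$.

\begin{lem}\label{persist}
If $X\in\widehat Z$ lies over $Z^+$, then $\alpha[X^{(0)}]=\sum_{i\geq1}\alpha_i[X^{(i)}]$.
\end{lem}

\begin{proof}
By Lemma \ref{rational}, the difference of the two sides is $A(X,\bar X)$ for a rational function $A$ on $\widehat Z\times\widehat Z^c$ which is regular at all such points. By (\ref{eq}), the function $A(dx(v),\overline{dx(v')})$ vanishes for $v=v'$. It is holomorphic in $v$ and antiholomorphic in $v'$, so it vanishes near the diagonal of $T^pB\times T^pB$. The image of a non-empty open subset of this product is Zariski dense in $\widehat Z\times\widehat Z^c$, so $A=0$.
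\end{proof}

Since $f_i^*\alpha_i\neq0$, the map $x_i$ has rank at least $p$ for $i\geq1$. We may therefore choose a dense Zariski open subset $\widehat Z^\circ\subset\widehat Z$ which is smooth over the smooth locus of $Z$, and on which the $p$ vectors of $X^{(i)}$ are independent for every $i\geq1$. For $y\in Z$, let $\mathcal E_y\subset T_yZ$ be the span of the first vectors $X_1$ of all tuples $X\in\widehat Z^\circ$ lying over $y$. The locus $Z^\circ$ where $\dim\mathcal E_y$ is maximal is a dense Zariski open subset of $Z$, because smooth morphisms are open. Over it the $\mathcal E_y$ form an algebraic subbundle $\mathcal E\subset TZ^\circ$. On a non-empty open subset of $B$, the map $x$ takes values in $Z^\circ$ and is tangent to $\mathcal E$.

\begin{lem}\label{flows}
Near any point of $Z^\circ\cap Z_0$, the bundle $\mathcal E$ has a frame of holomorphic vector fields whose local complex flows preserve $\partial Z^+$.
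\end{lem}

\begin{proof}
Choose tuples in $\widehat Z^\circ$ over the given point whose first vectors form a basis of the fibre of $\mathcal E$, and extend them to local holomorphic sections of $\widehat Z^\circ\to Z$. Let $X=(X_1,\dots,X_p)$ be one of these sections, and let $\gamma$ be a small integral disc of the vector field $X_1$. After rescaling the parameter and $X_1$ by a constant, its components are framed discs in $\cD_1,\dots,\cD_m$.

The function $\alpha[X^{(0)}]$ is bounded along $\gamma$, since $\gamma$ is relatively compact in $Z_0$. By positivity and homogeneity there is a constant $c>0$ with $\alpha_i[X^{(i)}]\geq c\|\sigma_i\|^2$ over $D_i$. By Lemma \ref{persist}, each $\|\sigma_i\|$ is bounded on $\gamma^{-1}(Z^+)$. Proposition \ref{noexit} shows that $\gamma$ is either contained in $Z^+$ or disjoint from it. So the local flow of $X_1$ preserves both $Z^+$ and its complement, and therefore their common boundary.
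\end{proof}

\subsection{Higher Derivatives}

\begin{prop}\label{thin}
The set $\partial Z^+$ is not Zariski dense in $Z$.
\end{prop}

\begin{proof}
Let $\xi$ now denote the tensor product of the vectors $\xi$ attached to $\cD_1,\dots,\cD_m$, regarded as a locally defined function on $Z$. By Lemma \ref{hzero}, $h(\xi,\xi)$ vanishes on $\partial Z^+$ and nowhere on $Z^+$. Let $U$ be the linear span of $\xi(Z)$. For $y\in Z^\circ$ and a local frame $\eta_1,\dots,\eta_r$ of $\mathcal E$, let $U_y\subset U$ be the span of all the vectors
\[ (\eta_{k_1}\cdots\eta_{k_l}\xi)(y),\qquad l\geq0 . \]
By the Leibniz rule, $U_y$ depends neither on the frame nor on the local generator $\xi$. Computing with algebraic frames, we see that $U_y=U$ is a Zariski open condition on $y$.

This condition holds somewhere. Indeed, take $s\in B$ near which $x$ is tangent to $\mathcal E$. By the chain rule, all derivatives of $\xi\circ x$ at $s$ lie in $U_{x(s)}$. They span $U$, because $x(B)$ is Zariski dense in $Z$.

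Now let $y\in\partial Z^+\cap Z^\circ$, and take the frame of Lemma \ref{flows}. Flow from $y$ along $\eta_{k_1},\dots,\eta_{k_l}$ in succession, for small complex times $t_1,\dots,t_l$. This gives a holomorphic map $\Phi$ from a polydisc into $\partial Z^+$, so $h(\xi\circ\Phi,\xi\circ\Phi)=0$. Applying $\partial_{t_1}\cdots\partial_{t_l}$ at the origin yields
\[ h\big((\eta_{k_1}\cdots\eta_{k_l}\xi)(y),\,\xi(y)\big)=0 . \]
Thus $\xi(y)$ is orthogonal to $U_y$. It follows that either $U_y\neq U$, or $\xi(y)$ lies in the complex linear subspace $U^\perp$. The latter also defines a proper Zariski closed subset of $Z$, since it fails on $Z^+$.
\end{proof}

\section{Main Results}

\subsection{The Positive Case}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{thin} we can choose $y\in x(B)$ outside the Zariski closure $Z'$ of $\partial Z^+$. Apply Lemma \ref{slice} to $D_W$ at $y$, and restrict $\epsilon$ and $\mathcal B$ to $\fn^{-1}$. Every point of $\epsilon(\fn^{-1})$ has the same image in $D_0$ as $y$.

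Suppose that $\codim_{\cD_W}Z<\dim\fn^{-1}$. As $\cD_W$ is smooth, $\epsilon^{-1}(Z)$ then has positive dimension at $0$, and contains a closed irreducible algebraic curve $R\subset\fn^{-1}$ through $0$. The curve $R$ is unbounded, and the complement of a finite set in its smooth locus is connected. The boundary of $R\cap\mathcal B$ in $R$ is therefore infinite.

Let $X$ be a point of this boundary. Then $\epsilon(X)$ lies in $Z_0$ and is a limit of points of $Z\cap D_W$, but is not in $D_W$. As $D_W$ is closed in $\prod_{i\geq0}D_i$, we get $\epsilon(X)\in\partial Z^+$. So $R$ meets $\epsilon^{-1}(Z')$ in infinitely many points, and must be contained in it. This contradicts $\epsilon(0)=y\notin Z'$.

The outer terms in Proposition \ref{graph} are thus equal, and $\dim Z=\dim\cD_S$. Since $Z$ dominates $\cD_S$ by (D1), this proves (i). By (i), the equality $\dim Z=\dim\cD_S$ also holds when $f$ is replaced by a single $f_i$. Applying Proposition \ref{graph} to $f_i$ gives (ii) and (iii).
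\end{proof}

\begin{proof}[Proof of Corollary \ref{bsd}]
Every bounded symmetric domain has a smooth projective arithmetic quotient \cite{Borel}, and is the domain $D_S$ of the adjoint variation on that quotient. Powers of the Bergman form are positive, so Theorem \ref{main}(i) applies.
\end{proof}

\subsection{Self-Correspondences}

\begin{lem}\label{simple}
Suppose that the period map of $S$ is an immersion, that $\fg_S$ is $\Q$-simple, and that $\dim S<\dim D_S$. Then $S$ is not swept out by Hermitian symmetric subvarieties.
\end{lem}

\begin{proof}
Let $Y$ be a subvariety of positive dimension through a Hodge generic point. Then $G_Y$ is non-trivial, and is normal in the generic Mumford--Tate group of $S$. Hence $G_Y=G_S$ and $\dim Y<\dim D_Y$.
\end{proof}

For Corollary \ref{finite} we use the technique of \cite{Urb}, where it is shown that equivalence of germs of period images is an algebraic condition. Related finiteness statements for special correspondences appear in \cite{BKU}. We include the short argument that we need.

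\begin{proof}[Proof of Corollary \ref{finite}]
Let $\mathcal W$ be the set of modular correspondences in $S\times S$ which dominate both factors. By Theorem \ref{main}(iii), each $f_i$ in question is a branch of a member of $\mathcal W$. For $W\in\mathcal W$, both projections $G_W\to G_S$ are isogenies. Regard period points as filtrations of $\fg_{S,\C}$. Then a general local branch of $W$ is the locus of pairs whose period points are related by some automorphism of $\fg_S$ defined over $\Q$. So $\mathcal W$ is countable.

Let $\mathcal G$ be the filtered flat bundle of Lie algebras on $S$ with fibre $\fg_{S,\C}$. It is algebraic, with regular singularities \cite[\S4]{Schmid}. Parallel transport of its filtration to a point $s$ defines a germ $\Sigma_s$ of submanifold in the variety of flags in $\mathcal G_s$. The $r$-jet of $\Sigma_s$ depends algebraically on $s$, because the Taylor coefficients of a normalized flat frame are polynomials in the connection matrix and its derivatives. Among triples $(s,s',a)$, with $a:\mathcal G_s\to\mathcal G_{s'}$ an isomorphism of Lie algebras, the condition $a\Sigma_s=\Sigma_{s'}$ is equivalent to equality of all $r$-jets. It therefore defines a Zariski closed set $J$.

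A point of $J$ gives a local biholomorphism $f$ with $f(s)=s'$ for which $\dim Z=\dim\cD_S$. By Proposition \ref{graph}, $f$ is a branch of a member of $\mathcal W$. Hence the image of $J$ in $S\times S$ is a constructible set contained in $\bigcup_{W\in\mathcal W}W$, and by countability it has dimension at most $\dim S$. Conversely it contains a general point of each $W\in\mathcal W$. The members of $\mathcal W$ are thus irreducible components of its closure, and are finite in number.

Finally, suppose that $S$ and its filtered flat bundle are defined over $\Qbar$. Then so is $\mathcal G$: it is the bundle of Lie algebras of the differential Galois group, whose formation commutes with extension of algebraically closed ground fields \cite[\S1.3]{Katz}. It follows that $J$, and the components of the closure of its image, are defined over $\Qbar$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{teich}]
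Let $S$ be the moduli space of non-hyperelliptic curves with level three structure. After passing to a smaller ball, we may view the $f_i$ as local maps of $S$. The period map is an immersion, $G_S=\mathrm{Sp}_{2g}$, and $3g-3<g(g+1)/2$. By Lemma \ref{simple} and Theorem \ref{main}, each $f_i$ is modular. Every automorphism of $\mathfrak{sp}_{2g}$ over $\Q$ is induced by an element of $\mathrm{GSp}_{2g}(\Q)$, so the Jacobians of $s$ and $f_i(s)$ are isogenous. By a theorem of Bardelli and Pirola \cite{BP}, the Jacobian of a very general curve of genus at least four is not isogenous to that of any other curve. Hence $s$ and $f_i(s)$ differ by a mapping class for very general $s$. The mapping class group is countable, so by Baire's theorem and the identity theorem one mapping class works for all $s$.
\end{proof}

\subsection{The Weil--Petersson Case}

We return to the notation of \S2.3, with $f$ as in Theorem \ref{WP}. The period map of $S'$ is an immersion because $\omega'$ is K\"ahler. In place of Proposition \ref{thin} we polarize a K\"ahler potential, following Calabi \cite{Cal} and Mok \cite{Mok12}.

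\begin{lem}\label{isotropic}
Let $y\in x(B)$ be a smooth point of $Z$. Then the Hermitian form $\omega'-\omega$ vanishes identically on $T_yZ$.
\end{lem}

\begin{proof}
Near $y$ we have $\omega'-\omega=i\partial\bar\partial\,\Psi(u,\bar u)$, where $\Psi(u,\bar u')$ is a real linear combination of functions $\log h(\xi_j(u),\xi_j(u'))$ attached to the two variations. Its partial differentials $d_1\Psi$ and $d_2\Psi$ are rational. Let $\beta=d_1d_2\Psi$. Since $x^*(\omega'-\omega)=0$, polarization gives $\beta(dx(v),\overline{dx(v')})=0$ for tangent vectors $v,v'$ at any two points near a chosen preimage of $y$.

Fix $v'$. The rational function $u\mapsto d_2\Psi(u,\cdot)(\overline{dx(v')})$ is constant on $x(B)$, hence on $Z$. Therefore $\beta(\eta,\overline{dx(v')})=0$ for all $\eta\in T_yZ$. Now fix $\eta$. The rational function $\bar u'\mapsto d_1\Psi(\cdot,\bar u')(\eta)$ is constant on the conjugate of $x(B)$, hence on $Z^c$. Differentiating it at $\bar y$ proves the lemma.
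\end{proof}

\begin{proof}[Proof of Theorem \ref{WP}]
By (D1), $Z$ dominates both $\cD_S$ and $\cD_{S'}$. Choose a smooth point $y\in x(B)$ of $Z$ at which both projections are submersions. Let $P\subset N_\C$ be the stabilizer at $y$ of those steps $F^j$ which occur in $\omega'$ with positive coefficient, and let $\mathfrak p$ be its Lie algebra. By (\ref{sign}), the radical of $\omega'$ on $T_y\cD_N$ is $\mathfrak p/F^0\fn$. By Lemma \ref{isotropic}, a vector in the kernel of $T_yZ\to T\cD_S$ is $\omega'$-orthogonal to the whole tangent space of $\cD_{S'}$, so it lies in this radical. Proposition \ref{graph} now gives
\[ \dim N_\C/P\;\leq\;\codim_{\cD_W}Z\;\leq\;e . \]
On the other hand, $\omega'$ is positive on the fibres of $W\to S$, so near a general point they immerse horizontally into $N_\C/P$. We conclude that $e=\dim N_\C/P$ and that $\fn_\C=\mathfrak p+\fn^{-1}$.

Let $\mathfrak s$ be a simple ideal of $\fn_\C$ not contained in $\mathfrak p$. Choose a Cartan subalgebra in $\mathfrak s^0$ and a Borel subalgebra containing it in $F^0\mathfrak s$. The lowest root space does not lie in the proper parabolic subalgebra $\mathfrak p\cap\mathfrak s$, so it has degree $-1$. Hence $\mathfrak s=\mathfrak s^{-1}\oplus\mathfrak s^0\oplus\mathfrak s^1$. The corresponding factor of $D_W$ is a bounded symmetric domain, and $\mathfrak p\cap\mathfrak s$ equals the maximal parabolic subalgebra $F^0\mathfrak s$.

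As $W$ dominates $S'$, the group $N$ is normal in $G_{S'}$. We obtain a decomposition $D_{S'}=\Omega\times D'\times D''$ in which $\Omega\times D'$ is the orbit of $N(\R)^+$, the factor $\Omega$ is a bounded symmetric domain of dimension $e$, and $\omega'$ vanishes on $D'$. The three factors are orthogonal for $\omega'$, by invariance under the circles $\exp(iaE)$ of the separate factors. So $\omega'$ is the pullback of a product form on $\Omega\times D''$, and a local period map of $S'$ immerses into this product. Near a general point the image contains the germs of the slices $\Omega\times\{\mathrm{pt}\}$ through its points, these being the images of the fibres of $W\to S$. The image is therefore locally a K\"ahler product with $\Omega$ as a factor. If $e>0$ this is the second alternative of the theorem, and if $e=0$ then $f$ is algebraic.
\end{proof}

\begin{thebibliography}{GGK12}

\bibitem[And92]{Andre} Y.~Andr\'e. Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part. \emph{Compositio Math.} 82 (1992), 1--24.

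\bibitem[BKU24]{BKU} G.~Baldi, B.~Klingler and E.~Ullmo. On the distribution of the Hodge locus. \emph{Invent. Math.} 235 (2024), 441--487.

\bibitem[Bor63]{Borel} A.~Borel. Compact Clifford--Klein forms of symmetric spaces. \emph{Topology} 2 (1963), 111--122.

\bibitem[BP89]{BP} F.~Bardelli and G.~P.~Pirola. Curves of genus $g$ lying on a $g$-dimensional Jacobian variety. \emph{Invent. Math.} 95 (1989), 263--276.

\bibitem[BT19]{BT} B.~Bakker and J.~Tsimerman. The Ax--Schanuel conjecture for variations of Hodge structures. \emph{Invent. Math.} 217 (2019), 77--94.

\bibitem[Cal53]{Cal} E.~Calabi. Isometric imbedding of complex manifolds. \emph{Ann. of Math.} 58 (1953), 1--23.

\bibitem[CU03]{CU} L.~Clozel and E.~Ullmo. Correspondances modulaires et mesures invariantes. \emph{J. Reine Angew. Math.} 558 (2003), 47--83.

\bibitem[CY23]{CY} S.~T.~Chan and Y.~Yuan. On local holomorphic maps between K\"ahler manifolds preserving $(p,p)$-forms. arXiv:2312.09655.

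\bibitem[GGK12]{GGK} M.~Green, P.~Griffiths and M.~Kerr. \emph{Mumford--Tate Groups and Domains}. Ann. of Math. Studies 183, Princeton University Press, 2012.

\bibitem[Gri70]{Gri} P.~Griffiths. Periods of integrals on algebraic manifolds, III. \emph{Publ. Math. IH\'ES} 38 (1970), 125--180.

\bibitem[GS69]{GS} P.~Griffiths and W.~Schmid. Locally homogeneous complex manifolds. \emph{Acta Math.} 123 (1969), 253--302.

\bibitem[Kat87]{Katz} N.~Katz. On the calculation of some differential Galois groups. \emph{Invent. Math.} 87 (1987), 13--61.

\bibitem[Lu99]{Lu} Z.~Lu. On the geometry of classifying spaces and horizontal slices. \emph{Amer. J. Math.} 121 (1999), 177--198.

\bibitem[MN12]{MN} N.~Mok and S.-C.~Ng. Germs of measure-preserving holomorphic maps from bounded symmetric domains to their Cartesian products. \emph{J. Reine Angew. Math.} 669 (2012), 47--73.

\bibitem[Mok11]{Mok11} N.~Mok. Geometry of holomorphic isometries and related maps between bounded domains. In \emph{Geometry and Analysis, Vol.~II}, Adv. Lect. Math. 18, International Press, 2011.

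\bibitem[Mok12]{Mok12} N.~Mok. Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric. \emph{J. Eur. Math. Soc.} 14 (2012), 1617--1656.

\bibitem[Sch73]{Schmid} W.~Schmid. Variation of Hodge structure: the singularities of the period mapping. \emph{Invent. Math.} 22 (1973), 211--319.

\bibitem[Urb21]{Urb} D.~Urbanik. On the transcendence of period images. arXiv preprint, June 2021.

\bibitem[Yua15]{Yuan17} Y.~Yuan. On local holomorphic maps preserving invariant $(p,p)$-forms between bounded symmetric domains. arXiv:1503.00585.

\bibitem[Yua26]{Yuan26} Y.~Yuan. Holomorphic Bergman isometries between bounded domains and the extension of Lu's theorem. arXiv:2608.15991.

\end{thebibliography}

\end{document}
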